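\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\N}{{\cal N}}
\begin{document}
\title{Minimal Noise in a Quantum Conductor at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the time dependence of the flux that drives a given charge
through a quantum conductor with the least noise at any temperature $T$.
For $n$ flux quanta delivered in an effective time $\tau$, the exact lower
limit of the excess noise is the zero temperature binomial value multiplied by
$(2/\pi)[(1+\xi^2)\,{\rm arccot}\,\xi-\xi]$, where $\xi=\pi T\tau/|n|$.
The optimal unit pulse is an elementary function with exponential tails,
and is Lorentzian only at $T=0$. Temperature makes these solitons repel.
For a periodic drive the optimum is an equally spaced train, unique up to a
shift of time, which we obtain in quadratures.
\end{abstract}
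\maketitle

A voltage pulse applied to a coherent conductor transfers charge, and in
general it also creates electron-hole pairs, which add to the noise.
Lee and Levitov \cite{LL95} showed that at zero temperature a change of flux
by $n$ quanta gives a charge variance of at least ${\rm g}e^2D(1-D)|n|$,
with $D$ the transmission coefficient and ${\rm g}$ the spin degeneracy.
The limit is reached by any sum of $|n|$ Lorentzian pulses of the same sign,
each carrying one quantum, whatever their positions and widths.
The counting statistics and the many-body states of such pulses were found
later \cite{LLL96,ILL97,KKL06,VNB07}. The excitations, now called levitons,
have been observed \cite{Dubois13a}, and the theory has been extended to
fractional quantum Hall edges \cite{Rech17}.

Less is known at finite temperature. The noise has been calculated for
particular wave forms \cite{Dubois13b}, and in detail for Lorentzians
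\cite{Moskalets}. Gabelli and Reulet \cite{GR13} pointed out that Lorentzians
cease to be optimal at $T>0$, and optimized numerically over drives with two
harmonics. To our knowledge the variational problem itself has remained
unsolved. The zero temperature argument rests on splitting the phase factor
into parts analytic in two half planes, and it gives no sharp bound once the
Fermi step is smeared.

Here we solve the problem at every temperature, both for a single pulse and
for a periodic drive. We set $\hbar=k_B=1$ and write
$\phi=2\pi\Phi/\Phi_0$ and $u=e^{i\phi}$, where $\Phi(t)$ is the flux and
$\Phi_0$ the flux quantum. The polarity is chosen so that $eV=\dot\phi$.
For energy-independent $D$, the variance of the charge counted during a long
time $t_0$ is $2TGt_0+{\rm g}e^2D(1-D)\,\N$, where $G={\rm g}e^2D/2\pi$.
The first term is the equilibrium noise. The excess due to the pulse is
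\cite{LL93,LLL96}
\begin{equation}
\N=\frac1{2\pi}\int\Big|\int(u-1)e^{i\omega t}dt\Big|^2K(\omega)\,
\frac{d\omega}{2\pi}\ ,\qquad
K(\omega)=\omega\coth\frac{\omega}{2T}-2T\ .
\label{N}
\end{equation}
Here $\phi(-\infty)=0$ and $\phi(\infty)=2\pi n$. For a drive of period
$P=2\pi/\Omega$ with $\phi(t+P)=\phi(t)+2\pi n$, the excess per period is
\cite{LeL94,Dubois13b}
\begin{equation}
\N=\frac1\Omega\sum_k|p_k|^2K(k\Omega)\ ,\qquad
u=\sum_kp_ke^{ik\Omega t}\ .
\label{Nper}
\end{equation}
Since $\phi\to-\phi$ leaves $\N$ unchanged, we take the integer $n$ to be
positive. We admit every locally absolutely continuous $\phi$ with finite
Joule heat $\int\dot\phi^2dt$ per pulse or per period. In particular, the
voltage may change sign.

At $T>0$ one has to specify how fast the charge is delivered, because
(\ref{N}) tends to zero when a pulse is stretched in time. We fix the duration
\begin{equation}
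\tau=\frac1{4\pi}\int|u-1|^2dt=\frac1{2\pi}\int(1-\cos\phi)\,dt\ .
\label{tau}
\end{equation}
There are three reasons for this choice. First, for every zero temperature
optimum, $u=\prod_k(t-t_k-i\tau_k)/(t-t_k+i\tau_k)$, closing the contour in
the upper half plane gives $\tau=\sum_k\tau_k$, the sum of the half-widths.
Second, $\tau$ is the time scale recorded by the noise itself: for any pulse,
dominated convergence in (\ref{N}) gives $\N(T)=\N(0)-4T\tau+o(T)$.
Third, for a periodic drive $\tau$ has a spectroscopic meaning. In that case
we integrate (\ref{tau}) over a period and choose the constant in $\phi$ so
that $p_0\ge0$. Then $p_0=1-\Omega\tau$. To fix $\tau$ is thus to fix the
probability $p_0^2$ that an electron keeps its energy, which is measured in
noise spectroscopy \cite{Dubois13b}.

Our first result is that for single pulses with given $n$, $\tau$ and $T>0$,
\begin{equation}
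\inf\N=n\,F\Big(\frac{\pi T\tau}{n}\Big)\ ,\qquad
F(\xi)=\frac2\pi\Big[(1+\xi^2)\,{\rm arccot}\,\xi-\xi\Big]\ .
\label{main}
\end{equation}
For $n=1$ the infimum is attained by
\begin{equation}
\phi(t)=\pi+2\tan^{-1}\frac{\sinh(2\theta Tt)}{\cos\theta}\ ,\qquad
\cot\theta=\pi T\tau\ ,\quad 0<\theta<\frac\pi2\ ,
\label{kink}
\end{equation}
by its shifts in time, and by no other function. The corresponding voltage is
\[
eV(t)=\frac{4\theta T\cos\theta\,\cosh(2\theta Tt)}
{\sinh^2(2\theta Tt)+\cos^2\theta}\ .
\]
For $n\ge2$ the infimum is not attained. It is approached by $n$ widely
separated solitons (\ref{kink}), each of duration $\tau/n$.

Our second result is that for periodic drives with given $n$, $P$, $T>0$ and
$0\le p_0<1$ the minimum is always attained. The minimizer is unique up to a
shift of time, and it solves
\begin{equation}
\dot\phi=2T\ell\,\sqrt{(s-\varepsilon\cos\phi)^2-1}\ ,\qquad
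\ell=\int_0^1\frac{dR}{\sqrt{1+(s^2-1-\varepsilon^2)R^2+\varepsilon^2R^4}}\ .
\label{ode}
\end{equation}
The constants $s>1$ and $0\le\varepsilon<s-1$ are determined uniquely by
\begin{equation}
\int_0^{2\pi}\frac{d\phi}{\dot\phi}=\frac Pn\ ,\qquad
\int_0^{2\pi}\frac{\cos\phi\,d\phi}{\dot\phi}=p_0\frac Pn\ .
\label{cond}
\end{equation}
The minimal noise is the right side of (\ref{master}) below, with $\delta=0$.

These results contain the zero temperature bound as a limit. The function $F$
decreases from $F(0)=1$ to $F\simeq4/(3\pi\xi)$ at large $\xi$, and as $T\to0$
the optimal voltage tends to $eV=2\tau/(t^2+\tau^2)$. In the picture of $n$
binomial attempts \cite{LL95}, $F$ is the smallest fraction of the noise of an
attempt that can remain above the thermal background. The degeneracy of the
zero temperature solution, however, is lost. At any $T>0$ the solitons acquire
equal widths and move as far apart as they can. In particular, by
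(\ref{cond}), the optimal periodic drive has the shorter period $P/n$.

We now give the derivation. Its plan is to write $\N$ as the energy of a
harmonic map of a strip into the unit disk, and to split this energy into a
topological term and a sum of squares. The splitting needs special coordinates
on the disk, which we construct first.

Take any $s>1$ and $0\le\varepsilon\le s-1$, and put
$2\gamma=s^2-1-\varepsilon^2$, so that $\gamma\ge\varepsilon$.
For $0\le y\le\ell$ define $R(y)$, $m(y)$ and $b$ by
\begin{equation}
R'=\sqrt{1+2\gamma R^2+\varepsilon^2R^4}\ ,\quad R(0)=0\ ,\qquad
m(y)=\varepsilon\int_y^\ell R^2dy'\ ,\quad b=m(0)\ .
\label{R}
\end{equation}
Then $R(\ell)=1$, $R'(\ell)=s$, and $R'\ge1+\varepsilon R^2=1+|m'|$.
Consider the circles $\zeta=m(y)+R(y)e^{i\chi}$, which grow from the point $b$
to the unit circle. For $|\zeta|\le1$ the function $R(y)-|\zeta-m(y)|$
increases with slope at least one, from a value $\le0$ to a value $\ge0$.
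Hence $\zeta$ lies on exactly one circle, $y=\psi(\zeta)$, and
$|\psi(\zeta)-\psi(\zeta')|\le|\zeta-\zeta'|$. For $\zeta\ne b$ differentiation
gives
\begin{equation}
d\psi=\frac{{\rm Re}\,(e^{-i\chi}d\zeta)}{w}\ ,\qquad
w=R'-\varepsilon R^2\cos\chi\ \ge\ 1\ ,
\label{w}
\end{equation}
and the area element is $d^2\zeta=Rw\,dy\,d\chi$. We also introduce
\begin{equation}
q(\zeta)=\sqrt{1-w^{-2}}\ ,\qquad
A=\int_{|\zeta|<1}q\,d^2\zeta
=\int_0^\ell dy\int_0^{2\pi}d\chi\,R\sqrt{w^2-1}\ .
\label{A}
\end{equation}
For single pulses we use only $\varepsilon=s-1$. In that case
$\gamma=\varepsilon$ and $R'=1+\varepsilon R^2$, so that
\begin{equation}
m(y)+R(y)=b+y\ ,\qquad b=1-\ell\ .
\label{edge}
\end{equation}

Next we rescale time, $x=2T\ell\,t$. Let $U(x,y)$ be the bounded harmonic
function in the strip $0<y<\ell$ with $U(x,0)=b$ and $U(x,\ell)=u$.
It is continuous up to the boundary, and $|U|\le1$ by the maximum principle.
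The mode $e^{ikx}\sinh ky/\sinh k\ell$ has Dirichlet energy $k\coth k\ell$
per unit $x$, which is $\omega\coth(\omega/2T)$ per unit time. For a periodic
drive the energy of $U$ per period is therefore
$2\pi\N+2T\int|u-b|^2dt$. Since $|u-b|^2=(1-b)^2+b|u-1|^2$, we obtain
\begin{equation}
\int dx\int_0^\ell dy\,\big(|\nabla U|^2-1\big)
=2\pi\N+8\pi bT\tau+2TP\big[(1-b)^2-\ell^2\big]\ .
\label{energy}
\end{equation}

For a single pulse we write $U=b+y+Z$, where $Z$ equals $0$ at $y=0$ and
$u-1$ at $y=\ell$. Both $u-1$ and $\dot u$ are square integrable, so the
Fourier transform of $u-1$ is integrable, and $Z\to0$ uniformly in $y$ as
$|x|\to\infty$. We have $|\nabla U|^2-1=|\nabla Z|^2+2\,{\rm Re}\,Z_y$,
with subscripts $x,y$ denoting derivatives. Integrated first over $y$ and then
over $x$, the two terms give $2\pi\N+8\pi T\tau$ and $-8\pi\ell T\tau$.
By (\ref{edge}), Eq.~(\ref{energy}) holds again, with the last term absent.

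The function $U$ is real analytic and not constant, so $U\ne b$ almost
everywhere. At such points we evaluate $\chi$, $w$ and $q$ at $\zeta=U$, and
write
\[
U_y=(\alpha_1+i\alpha_2)e^{i\chi}\ ,\qquad
U_x=(\beta_1+i\beta_2)e^{i\chi}\ .
\]
Then $\partial_y\psi(U)=\alpha_1/w$ by (\ref{w}), and the Jacobian of the map
$(y,x)\mapsto U$ is $J=\alpha_1\beta_2-\alpha_2\beta_1$.
Using $q^2+w^{-2}=1$ one checks the identity
\begin{align}
|\nabla U|^2-1&=2\big[\partial_y\psi(U)-1\big]+2qJ+\delta\ ,
\label{identity}\\
\delta&=\Big(1-\frac{\alpha_1}{w}\Big)^2+\Big(\frac{\alpha_2}{w}\Big)^2
+(\beta_1+q\alpha_2)^2+(\beta_2-q\alpha_1)^2\ .\nonumber
\end{align}
The first term on the right integrates to zero over $y$, because $\psi(U)$
runs from $0$ to $\ell$.

The second term is topological. For almost every $\zeta$ in the disk, the
number of solutions of $U=\zeta$, counted with the sign of $J$, equals the
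winding number of the boundary values of $U$ around $\zeta$. This number is
$n$. Indeed, the edge $y=\ell$ covers the unit circle $n$ times and the edge
$y=0$ maps to a point. The two ends of the strip are either identified by
periodicity or map to the same segment $[b,1]$, traversed in opposite
directions. The change of variables formula then gives
\begin{equation}
\int\!\!\int q(U)\,J\,dx\,dy=nA\ ,
\label{degree}
\end{equation}
provided that $qJ$ is absolutely integrable. For a periodic drive this is
clear. For a single pulse, (\ref{edge}) gives
\[
q^2\le2(w-1)=2\varepsilon R^2(1-\cos\chi)=\varepsilon\,|U-b-\psi(U)|^2\ .
\]
It also gives $\psi(b+y)=y$, and hence $|\psi(U)-y|\le|Z|$. Thus
$q\le2\sqrt\varepsilon\,|Z|$, and
$q|J|\le2\sqrt\varepsilon\,|Z||Z_x|+|Z_y||Z_x|$ is integrable.

Combining (\ref{energy}), (\ref{identity}) and (\ref{degree}) we arrive at
\begin{equation}
\N=\frac{nA}{\pi}-4bT\tau-\frac{TP}{\pi}\big[(1-b)^2-\ell^2\big]
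+\frac1{2\pi}\int\!\!\int\delta\,dx\,dy\ ,
\label{master}
\end{equation}
where the term with $P$ is absent for a single pulse. Since $\delta\ge0$,
each allowed pair $(s,\varepsilon)$ gives a lower bound on the noise of all
drives with the given $n$, $\tau$ and $P$.

Let us show that the bound is reached if and only if $\phi$ solves
(\ref{ode}). Suppose that $\delta=0$ almost everywhere, that is,
\begin{equation}
\alpha_1=w\ ,\qquad\alpha_2=\beta_1=0\ ,\qquad\beta_2=\sqrt{w^2-1}\ .
\label{dual}
\end{equation}
The first equation says that $\partial_y\psi(U)=1$. By continuity $\psi(U)=y$
throughout the strip, and so $U=m(y)+R(y)e^{i\chi(x,y)}$. For a function of
this form $\alpha_1=w$, $\beta_1=0$,
$\alpha_2=R\chi_y+\varepsilon R^2\sin\chi$ and $\beta_2=R\chi_x$.
Equations (\ref{dual}) therefore reduce to
\begin{equation}
\chi_y=-\varepsilon R\sin\chi\ ,\qquad
\chi_x=h\equiv\frac{\sqrt{w^2-1}}{R}\ .
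\label{system}
\end{equation}
Integrating the second equation over $x$ and letting $y\to\ell$ we get
(\ref{ode}).

Conversely, let $\phi$ be a nonconstant solution of (\ref{ode}). Define
$\chi(x,y)$ by the first of Eqs.~(\ref{system}) with $\chi(x,\ell)=\phi$.
Then $w>1$ for $y>0$. For $\varepsilon<s-1$ this follows from
$\gamma>\varepsilon$, and for $\varepsilon=s-1$ from the fact that $\chi$,
like $\phi$, is never a multiple of $2\pi$. With
$R''=2\gamma R+2\varepsilon^2R^3$, the derivative of $w$ at fixed $x$ is
\begin{equation}
w_y=R''-2\varepsilon RR'\cos\chi-\varepsilon^2R^3\sin^2\chi
=\frac{w^2-1}{R}=Rh^2\ .
\label{wy}
\end{equation}
Hence $(Rh)_y=wh$, or $h_y=-\varepsilon Rh\cos\chi$. The derivative $\chi_x$
obeys the same linear equation in $y$, and it equals $h$ at $y=\ell$.
Thus both equations (\ref{system}) hold. The function
$\tilde U=m+Re^{i\chi}$ then has $\tilde U_y=we^{i\chi}$ and
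$\tilde U_x=iRhe^{i\chi}$, so that
\[
\nabla^2\tilde U=e^{i\chi}\big[w_y-Rh^2+i(w\chi_y+Rh_x)\big]=0\ .
\]
Here we used (\ref{wy}) and $Rh_x=\varepsilon Rw\sin\chi$. Being bounded and
harmonic, with boundary values $b$ and $u$, the function $\tilde U$ coincides
with $U$. Therefore $\delta=0$.

The last step is to choose $s$ and $\varepsilon$. For a single pulse put
$\varepsilon=s-1=\tan^2\theta$ and $\sigma=y\tan\theta$. Then
\[
R=\cot\theta\,\tan\sigma\ ,\qquad\ell=\theta\cot\theta\ ,\qquad
w=1+2\tan^2\sigma\,\sin^2(\chi/2)\ .
\]
With $\cos(\chi/2)$ as the integration variable one finds
$\int_0^{2\pi}\sqrt{w^2-1}\,d\chi=4(\tan\sigma+\sigma\sec^2\sigma)$, and so
\[
A=4\cot^2\theta\int_0^\theta\tan\sigma\,(\tan\sigma+\sigma\sec^2\sigma)\,d\sigma
=2(\theta+\cot\theta-\theta\cot^2\theta)\ .
\]
By (\ref{master}), for every $0<\theta<\pi/2$,
\begin{equation}
\N\ \ge\ \frac{2n}{\pi}(\theta+\cot\theta-\theta\cot^2\theta)
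-4T\tau(1-\theta\cot\theta)\ .
\label{tangent}
\end{equation}
At $\cot\theta=\pi T\tau/n$ the right side equals $nF(\pi T\tau/n)$.
The condition (\ref{ode}) for equality becomes
\begin{equation}
\dot\phi=4\theta T\,\Big|\sin\frac\phi2\Big|\,
\sqrt{1+\tan^2\theta\,\sin^2\frac\phi2}\ .
\label{odekink}
\end{equation}
The right side is Lipschitz in $\phi$ and vanishes at multiples of $2\pi$,
so a solution cannot cross these values. Equality is thus impossible for
$n\ge2$. For $n=1$ the substitution $C=-\cot(\phi/2)$ gives
$\dot C=2\theta T\sqrt{C^2+\sec^2\theta}$, whose solutions are the shifts of
(\ref{kink}). Their duration is
\[
\frac1\pi\int\frac{\cos^2\theta\,dt}{\sinh^2(2\theta Tt)+\cos^2\theta}
=\frac{\cot\theta}{\pi T}\ ,
\]
which is the prescribed $\tau$. This settles the case $n=1$.

For $n\ge2$ take $u=u_1\cdots u_n$, where the $u_j$ are copies of the soliton
of duration $\tau/n$, and let their separations grow. The difference
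$(u-1)-\sum_j(u_j-1)$ and its derivative tend to zero in $L^2$. Since
$0\le K\le|\omega|$, this difference drops out of (\ref{N}) and (\ref{tau}).
The cross terms between different $j$ vanish by the Riemann--Lebesgue lemma.
So the duration tends to $\tau$ and the noise to $nF(\pi T\tau/n)$.
Stretching time by a factor $\lambda\to1$ makes the duration exactly $\tau$.
It acts on $\N$ as $T\to\lambda T$, and $|\partial K/\partial T|\le2$, so the
limit of $\N$ is unchanged. This proves (\ref{main}).

For a periodic drive we must show that Eqs.~(\ref{cond}) can be solved.
Put $\kappa=\varepsilon/(s-1)\in[0,1)$ and $\rho=(s-1)/(s+1)\in(0,1)$.
The radicand in (\ref{ode}) factorizes, and (\ref{cond}) takes the form
\begin{equation}
p_0=\frac{\int\mu\cos\phi\,d\phi}{\int\mu\,d\phi}\ ,\qquad
\frac{2TP}{n}=\frac{\int\mu\,d\phi}{\ell\sqrt{s^2-1}}\ ,\qquad
\mu=\frac1{\sqrt{(1-\kappa\cos\phi)(1-\rho\kappa\cos\phi)}}\ ,
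\label{mu}
\end{equation}
with the integrals taken from $0$ to $2\pi$. The derivatives of the first
ratio with respect to $\kappa$ and $\rho$ are the covariances, with weight
$\mu$, of $\cos\phi$ with $\partial_\kappa\ln\mu$ and $\partial_\rho\ln\mu$.
These are, respectively, a strictly increasing and a nondecreasing function of
$\cos\phi$. The ratio is therefore strictly increasing in $\kappa$ and
nondecreasing in $\rho$. For every $0\le\rho<1$ it vanishes at $\kappa=0$ and
tends to $1$ as $\kappa\to1$, because the integrals then diverge at
$\cos\phi=1$. So the first equation defines a continuous function
$\kappa(\rho)\le\kappa(0)<1$. Along this curve
\[
\pi\le\int\mu\,d\phi\le\frac{2\pi}{1-\kappa(0)}\ ,\qquad
{\rm arccosh}\,s\le\ell\sqrt{s^2-1}\le\sqrt{s^2-1}\ ,
\]
where the second pair of inequalities follows from $1\le R'^2\le1+(s^2-1)R^2$.
The second ratio in (\ref{mu}) thus tends to $\infty$ as $s\to1$ and to $0$
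as $s\to\infty$, and it takes the value $2TP/n$ in between.

With these $s$ and $\varepsilon$ the solution of (\ref{ode}) has the
prescribed $n$, $P$ and $p_0$, the average of $\sin\phi$ being zero by
symmetry. It has $\delta=0$, so by (\ref{master}) it is a global minimizer.
Any other minimizer also has $\delta=0$, solves (\ref{ode}), and differs only
by a shift of time. A second solution $(s,\varepsilon)$ of (\ref{cond}) would
give the same minimizer, and hence the same polynomial
$\ell^2[(s-\varepsilon\cos\phi)^2-1]$ in $\cos\phi$. If $\varepsilon>0$, its
coefficients determine $\ell$, $s$ and $\varepsilon$. If $\varepsilon=0$, it
equals $({\rm arccosh}\,s)^2$ and determines $s$. This completes the proof.

The argument has a geometric meaning. Completing squares against a topological
term is the method of Belavin and Polyakov and of Bogomolny \cite{BPB}, whose
connection with the zero temperature problem was noted in Ref.~\cite{LL95}.
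In our case the points $(U,x)$ form a surface inside a cylinder of unit
radius, stretched between the wall and a straight wire at distance $b$ from
the axis. Equations (\ref{dual}) make this harmonic parametrization conformal.
The optimal drive is thus the trace on the wall of a soap film that winds
around the wire, and (\ref{identity}) is a calibration argument \cite{HL82}.
The graph of $\psi$ is a maximal surface in Minkowski space foliated by
circles. Such surfaces were studied by L\'opez, L\'opez and Souam \cite{LLS00}.
A different relation between minimal noise and soap films was found for
adiabatic pumps by Makhlin and Mirlin \cite{MM01}.

As a check of (\ref{master}), take $\varepsilon=0$ and $s=\cosh v$, which
corresponds to $p_0=0$. Then $b=0$, $\ell=v/\sinh v$ and
$A=\pi(\coth v-v/\sinh^2v)$. The optimal voltage is constant, $eV=2Tv$, and
$P=\pi n/(Tv)$. One finds $\N=n(\coth v-1/v)$, the usual dc noise. This is the
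bound that follows from convexity of $K$ alone. It tends to zero as
$P\to\infty$, and so says nothing about isolated pulses. The other elementary
bound, $\N\ge n-4T\tau$, follows from $K\ge|\omega|-2T$ and the zero temperature
result. It is the limit $\theta\to\pi/2$ of (\ref{tangent}), and is
strictly weaker than (\ref{main}) at all $T>0$.

Let us also see how much is lost by using Lorentzians. For one Lorentzian of
half-width $\tau$, Eq.~(\ref{N}) gives (cf.\ Ref.~\cite{Moskalets})
\begin{equation}
\N_L=4\tau^2\int_0^\infty e^{-2\omega\tau}K(\omega)\,d\omega
=1-4T\tau+8(T\tau)^2\sum_{k=1}^\infty\frac1{(k+2T\tau)^2}\ .
\end{equation}
At small $\xi=\pi T\tau$ this is $1-4\xi/\pi+4\xi^2/3+{\rm O}(\xi^3)$, whereas
$F=1-4\xi/\pi+\xi^2+{\rm O}(\xi^3)$. At $\xi=1$, which means $\tau\approx24$~ps
at $100$~mK, one has $\N_L\approx0.40$ and $F=1-2/\pi\approx0.36$.
At high temperature $\N\simeq(12\pi T)^{-1}\int\dot\phi^2dt$. The soliton
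(\ref{kink}) then becomes the sine-Gordon kink, and $\N_L/F\to\pi^2/8$.
The loss is larger when a single Lorentzian of half-width $\tau/n$ carries all
$n$ quanta. Its noise tends to $n^3/(6T\tau)$, which exceeds (\ref{main}) by
the factor $\pi^2n/8$.

Periodic drives show the same crossover. At fixed $n$, $P$ and $p_0>0$, the
inequalities following (\ref{mu}) give $\rho\to1$ as $T\to0$ and $\rho\to0$ as
$T\to\infty$. In the first limit $\dot\phi\propto1-\kappa\cos\phi$, which is a
train of equally spaced Lorentzians. In the second
$\dot\phi\propto\sqrt{1-\kappa\cos\phi}$, a lattice of sine-Gordon kinks.

Finally, we comment on the range of the results. In a conductor with many
channels the prefactor $D(1-D)$ becomes $\sum_jD_j(1-D_j)$ and $\N$ is
unchanged, so the same drive is optimal. The transmission coefficients must be
independent of energy on the scale of $T$ and of the frequencies present in
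$u$. If the voltage is required to vanish outside an interval of length $L$,
then $\tau\le L/\pi$, and (\ref{main}) implies $\N\ge nF(TL/n)$. We do not
claim that this last bound is sharp, and we have not treated non-integer flux.

To summarize, we have found the least noise with which an integer number of
flux quanta can be delivered in a given effective time at any temperature.
For isolated pulses the limit (\ref{main}) and the optimal soliton
(\ref{kink}) are elementary functions. For periodic drives the optimum is
the train (\ref{ode}). Temperature replaces the Lorentzian tails by
exponential ones, and it removes the freedom to choose the positions and
widths of the solitons.

\end{document}
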